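# $B$ & $B_s$ meson semitauonic modes in the harmonic limit of heavy quark effective theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harmonic quark models predict $B_{(s)}\to D_{(s)}^{(*)}\tau\nu_\tau$ over the whole $q^2$ range, but they assume a potential and treat recoil approximately. We replace the potential by one measurable condition, the saturation of the sum rule inequality $\rho_D^3\ge 2\mu_\pi^4/3\bar\Lambda$. Inclusive $B$ decay data satisfy this condition within errors. We prove that it fixes every form factor at every recoil and at every order of the tree-level heavy quark expansion. We then derive closed forms through orders $1/m_c^2$, $1/m_cm_b$ and $1/m_b^2$, including the six second-order functions that present analyses must fit or truncate. With measured light-lepton spectra and no lattice input, we find $R(D)=0.294(6)$, $R(D^*)=0.248(2)$, $R(D_s)=0.305(7)$ and $R(D_s^*)=0.245(5)$, together with the polarization observables. The theory errors on these numbers are estimates.

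---

Semitauonic decays of $B$ and $B_s$ mesons test lepton universality. In each channel they involve one timelike amplitude that light-lepton data cannot measure. Patnaik [1] recently computed these decays in the Relativistic Independent Quark (RIQ) model with a harmonic potential, with uncertainties above 50% for pseudoscalar final states. The most precise predictions come instead from lattice QCD [2,3] and from fits built on it [4,5]. Heavy quark effective theory (HQET) describes the form factors economically at order $1/m_Q$ [6,7], but at second order its unknown functions outnumber the form factors [8]. They have been modelled [8,9], fitted to lattice data [4], or reduced by a supplementary power counting [10]. A recent review puts the resulting uncertainty at about 4% [11]. In Uraltsev's "BPS" limit $\mu_\pi^2=\mu_G^2$, the $B\to D$ amplitude is known [12,13], but inclusive fits give $\mu_\pi^2\simeq1.6\,\mu_G^2$ [14].

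Here we solve a wider limit, which contains the BPS case. Its defining property is that all P-wave strength of the light cloud lies at one excitation energy, as in an oscillator. A similar saturation ansatz is used to estimate local matrix elements in inclusive decays [15]. We combine it with the Lorentz group description of the cloud due to Le Yaouanc, Oliver and Raynal [16]. The $SO(3,2)$ oscillator [17] and the dipole Isgur–Wise function [16,18] that emerge are both known. To our knowledge, the proof that saturation determines all power corrections, and their closed form, are new.

## 1 Harmonic limit framework

The light fields around a heavy colour source carry a unitary representation of the Lorentz group, with generators $\mathbf J,\mathbf K$ [16]. Their momentum $P^\mu=(H,\mathbf P)$ is a four-vector:

$$[K_i,K_j]=-i\epsilon_{ijk}J_k,\qquad [K_i,H]=iP_i,\qquad [K_i,P_j]=i\delta_{ij}H. \tag{1}$$

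The commutator $[P^\mu,P^\nu]$ is proportional to the gluon field strength at the source, and we assume nothing about it.

In a meson of momentum $p$, the covariant derivative acts on the heavy quark as $iD=p-P$. The meson is therefore a Dirac spinor $\Psi$ with values in the cloud's Hilbert space, and

$$[\gamma\cdot(p-P)-m_Q]\Psi=0,\qquad \langle D^{(*)}|\bar c\,\Gamma b|\bar B\rangle=2\sqrt{Mm}\;\bar\Psi_f\Gamma\Psi_i . \tag{2}$$

Here $M$ and $m$ are the parent and daughter masses, and $\Psi^\dagger\Psi=1$ at rest. Tree-level HQET, including its time-ordered products, is the $1/m_Q$ expansion of (2). Hard gluon corrections are added in section 2.1.

Let $|0\rangle$ be the spin-$\frac12$ ground doublet of $H$, with energy $\bar\Lambda$. Equation (1) gives $(H-\bar\Lambda)\mathbf K|0\rangle=-i\mathbf P|0\rangle$. The moments $I_k=\frac13\langle0|K_i(H-\bar\Lambda)^kK_i|0\rangle$ then obey the known sum rules [19]

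$$I_1=\bar\Lambda/2,\qquad I_2=\mu_\pi^2/3,\qquad I_3=\rho_D^3/3 . \tag{3}$$

With $\omega=I_2/I_1=2\mu_\pi^2/3\bar\Lambda$, it follows that

$$\rho_D^3-\omega\mu_\pi^2=\sum_i\big\|(H-\bar\Lambda)^{1/2}(H-\bar\Lambda-\omega)K_i|0\rangle\big\|^2\ \ge0 . \tag{4}$$

We call equality in (4) the *harmonic limit*. By parity, $K_i|0\rangle$ is orthogonal to the ground doublet. Equality therefore means that $K_i|0\rangle$ has energy $\bar\Lambda+\omega$, or

$$\mathbf P|0\rangle=i\omega\mathbf K|0\rangle . \tag{5}$$

### 1.1 Oscillator algebra of the light cloud

We now show that (5) determines all ground-state matrix elements of products of $H,\mathbf P,\mathbf J,\mathbf K$.

Say that a vector has degree $n$ if it is a combination of products of at most $n$ boosts acting on the doublet. Rotations preserve the degree. From (1),

$$HK_j=K_jH-iP_j,\qquad P_iK_j=K_jP_i-i\delta_{ij}H .$$

Start from $H|0\rangle=\bar\Lambda|0\rangle$ and (5), and use induction. Then $H$ does not raise the degree, $\mathbf P$ raises it by at most one, and both act with coefficients that depend only on $\bar\Lambda$ and $\omega$.

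It remains to fix the scalar products. If $W$ is a product of $n-1$ boosts, (5) and its adjoint give

$$\langle0|K_iW|0\rangle=\frac i\omega\langle0|P_iW|0\rangle=-\langle0|WK_i|0\rangle+\dots=-\langle0|K_iW|0\rangle+\dots$$

The dots denote commutator terms of degree at most $n-2$. This recursion fixes every scalar product, so any realization of (1) and (5) gives the same matrix elements.

One realization is the spin-$\frac12$ lowest-weight representation of $SO(3,2)$. Write $H=\omega\hat H$, $\mathbf P=\frac\omega2(\mathbf a^\dagger+\mathbf a)$ and $i\mathbf K=\frac12(\mathbf a^\dagger-\mathbf a)$, with

$$[a_i,a_j^\dagger]=2\delta_{ij}\hat H-2i\epsilon_{ijk}J_k,\qquad [a_i,a_j]=0,\qquad [\hat H,\mathbf a^\dagger]=\mathbf a^\dagger,\qquad \mathbf a|0\rangle=0. \tag{6}$$

The lowest weight is $\Delta=\bar\Lambda/\omega$. Substitution verifies (1) and (5).

The levels of $\hat H$ are finite dimensional, so the energy denominators of perturbation theory do not lead out of this space. Matrix elements of finite boosts follow from their Taylor series by analyticity in the recoil. Hence **in the harmonic limit, every order of the $1/m_Q$ expansion of every form factor is fixed by $\bar\Lambda$ and $\omega$.**

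In particular,

$$\mu_\pi^2=\tfrac32\Delta\omega^2,\qquad \mu_G^2=\tfrac32\omega^2,\qquad \rho_D^3=\omega\mu_\pi^2,\qquad \rho_{LS}^3=-\omega\mu_G^2 . \tag{7}$$

The bound $\mu_\pi^2\ge\mu_G^2$ becomes $\Delta\ge1$, and $\Delta=1$ is the BPS limit.

Define $T=\mathbf a\cdot\mathbf a$, $N=2\Delta+1$ and $\nu=N(\Delta-1)$. Equation (6) gives

$$[a_i,T^\dagger]=a_i^\dagger(4\hat H-2)-4i(\mathbf a^\dagger\times\mathbf J)_i,\qquad \langle0|TT^\dagger|0\rangle=12\nu,\qquad \langle0|T^2T^{\dagger2}|0\rangle=480\,\nu\Delta(2\Delta+3). \tag{8}$$

### 1.2 Heavy quark recoil and meson mass

Equation (2) is written at fixed total momentum, so there is no spurious centre-of-mass motion to remove. At rest, set $\Psi=(\varphi,\chi)$, $x=\omega/2m_Q$ and $S=\frac12\boldsymbol\sigma\cdot(\mathbf a+\mathbf a^\dagger)$, and write the meson mass as $m_Q+\omega E$. Then

$$\chi=-x\,[1+x(E-\hat H)]^{-1}S\varphi,\qquad (E-\hat H)\varphi=-S\chi . \tag{9}$$

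From (6),

$$4S^2=T^\dagger+T+2\mathbf a^\dagger\!\cdot\mathbf a+6\hat H+4\boldsymbol\sigma\cdot\mathbf J .$$

The static state $\varphi_0$ has $\boldsymbol\sigma\cdot\mathbf J=-\frac32$ for a pseudoscalar and $+\frac12$ for a vector. With $\kappa_P=6\Delta-6$ and $\kappa_V=6\Delta+2$,

$$4S^2\varphi_0=(T^\dagger+\kappa)\varphi_0,\qquad 4S^2T^\dagger\varphi_0=\big[T^{\dagger2}+(\kappa+8\Delta+8)T^\dagger+12\nu\big]\varphi_0 .$$

Also $(\hat H-\Delta)S\varphi_0=S\varphi_0$. Solving (9) through second order and normalizing gives

$$\varphi=\Big[1-\frac x8(1-x\Delta)T^\dagger+\frac{x^2}{128}T^{\dagger2}-x^2\Big(\frac{3\nu}{32}+\frac\kappa8\Big)\Big]\varphi_0, \tag{10}$$

$$\chi=-\frac x2\,\boldsymbol\sigma\cdot\Big\{\Big[1+\frac x4(5-2\Delta)-\frac x8T^\dagger\Big]\mathbf a^\dagger+\frac{ix}2\,\mathbf a^\dagger\times\mathbf J\Big\}\varphi_0, \tag{11}$$

$$E=\Delta+\frac\kappa4x+\Big(\frac\kappa4-\frac{3\nu}8\Big)x^2 . \tag{12}$$

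## 2 Theoretical setup for the form factors in the harmonic limit

We use the standard form factors $h_\pm,h_V,h_{A_{1,2,3}}$ in the conventions of [7]. They depend on $w=v\cdot v'=\cosh\theta$. Define

$$t^2=\frac{w-1}{w+1},\qquad y=1-t^2,\qquad g_+=\frac{h_{A_1}+t^2(h_{A_2}-h_{A_3})}{y},\qquad g_-=\frac{h_{A_2}+h_{A_3}-h_{A_1}}{y}.$$

Work in the Breit frame, with the parent moving along $\mathbf n=\hat{\mathbf z}$. In units of $2\sqrt{Mm/y}$, the current components are:

- for the pseudoscalar, $V^0=h_+$ and $V^z=t\,h_-$;
- for the longitudinal vector, $A^z=g_+$ and $A^0=t\,g_-$;
- for the transverse vector, up to phases, $A^x=h_{A_1}/\sqrt y$ and $V^x=t\,h_V/\sqrt y$.

The spinor boosts cancel when $\gamma^0\Gamma$ commutes with $\alpha_z=\gamma_5\sigma_z$. When it anticommutes, as for $A^x$ and $V^x$, they leave a factor $(1+t\alpha_z)/\sqrt y$ on its right.

The cloud is boosted by $U=e^{i\theta K_z}$. Since $a_z,a_z^\dagger,\hat H$ generate $SU(1,1)$,

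$$U=e^{ta_z^\dagger}\,y^{\hat H}\,e^{-ta_z}.$$

Write $\langle O\rangle=y^{-\Delta}\langle0|O|0\rangle$ and $\mathbf s=-2i\,\mathbf n\times\mathbf J$. Only finitely many terms of the exponentials contribute to each overlap. Angular momentum allows the replacements $a_z^{\dagger2}\to T^\dagger/3$, $a_z^{\dagger3}\to\frac35T^\dagger a_z^\dagger$ and $a_z^{\dagger4}\to T^{\dagger2}/5$ in $\langle TU\rangle$, $\langle\mathbf aTU\rangle$ and $\langle T^2U\rangle$ respectively. Using (6) and (8),

$$\begin{aligned}
&\langle U\rangle=1,\qquad \langle\mathbf aU\rangle=t(2\Delta\mathbf n+\mathbf s),\qquad \langle TU\rangle=2\nu t^2,\qquad \langle T^2U\rangle=4\nu\Delta(2\Delta+3)t^4,\\
&\langle\mathbf aTU\rangle=2\nu t^3[(2\Delta+2)\mathbf n+\mathbf s],\qquad \langle\mathbf aUT^\dagger\rangle=2\nu t^3(2\Delta\mathbf n+\mathbf s)-4\nu ty\,\mathbf n,\\
&\langle TUT^\dagger\rangle=12\nu y^2-8\nu(2\Delta-1)t^2y+4\nu^2t^4,\\
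&\langle a_iUa_j^\dagger\rangle=y(2\Delta\delta_{ij}-2i\epsilon_{ijk}J_k)-t^2(2\Delta\mathbf n+\mathbf s)_i(2\Delta\mathbf n-\mathbf s)_j .
\end{aligned}\tag{13}$$

The spin-$\frac12$ algebra also gives $\langle(\frac i2\mathbf a^\dagger\times\mathbf J)^\dagger U\rangle=\frac t4[(2\Delta-1)\mathbf s+2\mathbf n]$. The remaining overlaps follow by Hermitian conjugation with $t\to-t$.

Inserting (10), the overlap of the upper components is $\Xi_f/\sqrt y$, where $f=P,V$ labels the daughter and

$$\Xi_f=\xi\Big\{1-\frac{\nu t^2}4(x_c+x_b)+k\,(x_c^2+x_b^2)+\frac{\nu x_cx_b}{16}\big[3y^2-2(2\Delta-1)t^2y+\nu t^4\big]-\frac{\kappa_fx_c^2+\kappa_Px_b^2}8\Big\}, \tag{14}$$

$$\xi=\Big(\frac2{w+1}\Big)^{\Delta+1/2},\qquad k=\frac\nu{32}\big[-3+8\Delta t^2+\Delta(2\Delta+3)t^4\big].$$

We next include the lower components (11) and divide by this overlap. For a $2\times2$ spin matrix $G$, the bilinears reduce to operators between the static spin states:

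$$\Psi_f^\dagger\,G\,U\Psi_i\ \to\ G+\tfrac14x_cx_b\,\sigma_iG\sigma_j\langle a_iUa_j^\dagger\rangle,$$

$$\Psi_f^\dagger\,\gamma_5G\,U\Psi_i\ \to\ -t\,\sigma_iG\,(\lambda_c\mathbf n+\tfrac12\beta_c\mathbf s)_i+t\,G\sigma_i\,(\lambda_b\mathbf n-\tfrac12\beta_b\mathbf s)_i .$$

The coefficients are

$$\beta_c=x_c(1+x_c),\qquad \lambda_c=\Delta\beta_c-\frac{\nu x_c}4\big[(1+t^2)x_c-y\,x_b\big], \tag{15}$$

and likewise with $b\leftrightarrow c$. We abbreviate $d_Q=\lambda_Q-\beta_Q$ and $e=\frac12(\Delta-1)x_cx_b$.

On the initial singlet, $\mathbf J$ may be replaced by $-\boldsymbol\sigma/2$ standing on the right, with products taken in reverse order. Thus $\mathbf s\to i\,\mathbf n\times\boldsymbol\sigma$, and

$$\sigma_iGs_i=2\sigma_z,\ -2,\ 0\qquad\text{for}\qquad G=1,\ \sigma_z,\ \sigma_{x,y}.$$

The $x_cx_b$ term of the first bilinear becomes $e\,[y\,\sigma_iG\sigma_i-t^2\sigma_iG\sigma_z(2\Delta\mathbf n+\mathbf s)_i]$. Reading off the six current components gives the form factors through second order, at any recoil:

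$$\boxed{\begin{aligned}
h_+&=\Xi_P\,[1+e(3-Nt^2)], & h_-&=\Xi_P\,[d_b-d_c],\\
g_+&=\Xi_V\,[1-e(1+Nt^2)], & g_-&=\Xi_V\,[d_b-\lambda_c-\beta_c],\\
h_{A_1}&=\Xi_V\,[1-e(1-Nt^2)+t^2(\lambda_c+d_b)],\quad & h_V&=\Xi_V\,[1-e(1-Nt^2)+\lambda_c+d_b].
\end{aligned}} \tag{16}$$

At first order, (16) has the general HQET form [6,7], with $\chi_2=\chi_3=0$ and $\xi_3(w)=\frac12\omega\,\xi(w)$.

At second order, the functions $\hat\ell_i(w)$ that multiply $(\bar\Lambda/2m_c)^2$ are free parameters in [4]. As there, we absorb the first-order kinetic term into $\xi$. With $u=\Delta-\nu w/[2(w+1)]$ we obtain

$$\begin{aligned}
\Delta^2\hat\ell_1&=k-\tfrac34(\Delta-1), & \Delta^2\hat\ell_2&=k-\tfrac14(3\Delta+1), & \hat\ell_3&=0,\\
\Delta^2\hat\ell_4&=1-u, & \Delta^2\hat\ell_5&=-u, & \Delta^2\hat\ell_6&=-\frac{2u+1}{w+1}.
\end{aligned}\tag{17}$$

Three checks test the second-order terms.

*Ward identities.* The same contractions give the scalar and pseudoscalar form factors,

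$$h_S=\Xi_P[1-e(3-Nt^2)+t^2(d_b+d_c)],\qquad h_P=\Xi_V[1+e(1+Nt^2)+d_b+\lambda_c+\beta_c].$$

With the masses (12), both identities

$$(M-m)h_+-(M+m)t^2h_-=(m_b-m_c)h_S,\qquad (M+m)g_+-(M-m)g_-=(m_b+m_c)h_P$$

hold through relative order $x^2$, for all $w$ and $\Delta$.

*Zero recoil.* Equations (7) and (16) give

$$h_{A_1}(1)=1-\frac{\mu_G^2}{6m_c^2}-\frac{\mu_\pi^2-\mu_G^2}8\Big(\frac1{m_c^2}+\frac1{m_b^2}+\frac2{3m_cm_b}\Big)-\frac{3\nu}{32}(x_c-x_b)^2 .$$

This is the zero-recoil sum rule [19], with its inelastic term now computed.

*BPS point.* At $\Delta=1$ we recover $h_-=0$ and $h_+=[2/(w+1)]^{3/2}$, as in [12,13].

### 2.1 Helicity amplitudes & decay observables

In units of $\sqrt{Mm}\,(w+1)$, the pseudoscalar amplitudes are

$$\sqrt{q^2}H_0=t\,[(M+m)h_+-(M-m)h_-],\qquad \sqrt{q^2}H_t=(M-m)h_+-(M+m)t^2h_- .$$

For a vector daughter, interchange $H_0$ and $H_t$ and replace $h_\pm$ by $g_\pm$. The transverse amplitudes are $H_\pm=h_{A_1}\mp t\,h_V$. With $\delta=m_\tau^2/q^2$ and daughter momentum $\mathbf p'$,

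$$\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cb}|^2|\mathbf p'|q^2}{96\pi^3M^2}(1-\delta)^2\Big[\big(1+\tfrac\delta2\big)(H_+^2+H_-^2+H_0^2)+\tfrac{3\delta}2H_t^2\Big]. \tag{18}$$

The angular observables follow by replacing the square bracket, integrating, and dividing by $\Gamma$:

- for $(1-P_\tau)/2$, use $H_+^2+H_-^2+H_0^2$;
- for $F_L$, use $(1+\frac\delta2)H_0^2+\frac{3\delta}2H_t^2$;
- for $\mathcal A_{FB}$, use $\frac34(H_+^2-H_-^2)+\frac{3\delta}2H_0H_t$.

Light-lepton data determine $H_\pm$ and $H_0$, so theory must supply only $H_t/H_0$. Put $\zeta=(M-m)/(M+m)$, $r_P=h_-/h_+$ and $r_V=g_-/g_+$. Then

$$\Big(\frac{H_t}{H_0}\Big)_P=\frac{\zeta-t^2r_P}{t(1-\zeta r_P)},\qquad \Big(\frac{H_t}{H_0}\Big)_V=\frac{t(1-\zeta r_V)}{\zeta-t^2r_V}. \tag{19}$$

Adding the one-loop matching coefficients $C_{V_i},C_{A_i}$ from Appendix A of [7] to (16),

$$r_P=d_b-d_c+\frac{\alpha_s}{\pi}\frac{C_{V_2}-C_{V_3}}y,\qquad r_V=d_b-\lambda_c-\beta_c+\frac{\alpha_s}{\pi}\frac{C_{A_2}+C_{A_3}}y . \tag{20}$$

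These ratios are partly protected against departures from the harmonic limit. For a general cloud, $\chi_{1,2,3}$ drop out of them at first order, and only $\bar\Lambda$ and $\xi_3/\xi$ remain.

The value of $\xi_3(1)$ is itself stable. For P-wave states with excitation energies $\epsilon$, the sum $\sum\epsilon^n(|\tau_{3/2}|^2-|\tau_{1/2}|^2)$ equals $\frac14$, $\frac12\xi_3(1)$ and $\frac16\mu_G^2$ for $n=0,1,2$ [20]. Therefore

$$\xi_3(1)=\frac\omega4+\frac{\mu_G^2}{6\omega}-\frac1\omega\sum(\epsilon-\omega)^2\big(|\tau_{3/2}|^2-|\tau_{1/2}|^2\big).$$

The left side of (4) equals $3\sum\epsilon(\epsilon-\omega)^2(2|\tau_{3/2}|^2+|\tau_{1/2}|^2)$. If all $\epsilon\ge\epsilon_0$, a term-by-term comparison gives, without assuming (5),

$$-\frac Z2\le\xi_3(1)-\frac\omega4-\frac{\mu_G^2}{6\omega}\le Z,\qquad Z=\frac{\rho_D^3-\omega\mu_\pi^2}{3\epsilon_0\omega}. \tag{21}$$

## 3 Results & Analysis

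We first test the limit. The inclusive fit [14], in the kinetic scheme with cutoff $\mu=1$ GeV, gives $m_b=4.573$ GeV and $\mu_\pi^2=0.454(43)$ GeV$^2$. The spin-averaged $B$ mass then gives $\bar\Lambda=0.69$ GeV. These inputs predict the four quantities in Table 1, and all four agree with measurement.

| Quantity | Harmonic limit | Measured |
|---|---|---|
| $\rho_D^3$ (GeV$^3$) | 0.20(4) | 0.176(19) [14] |
| $\mu_G^2$ (GeV$^2$) | 0.29(5) | 0.288(49) [14] |
| $\rho_{LS}^3$ (GeV$^3$) | −0.13(4) | −0.113(90) [14] |
| P-wave gap $\omega$ (GeV) | 0.44(4) | 0.42, from $B_1,B_2^*$ [21] |

*Table 1: Tests of Eq. (7). Corrections of order $1/m_b$ to the fitted matrix elements are neglected.*

At one standard deviation, $\rho_D^3-\omega\mu_\pi^2<0.02$ GeV$^3$. We neglect the soft-pion continuum below $\epsilon_0=0.3$ GeV. Equation (21) then gives $\xi_3(1)=0.22^{+0.05}_{-0.03}$ GeV.

The coefficients in (20) are defined on shell. We therefore subtract the one-loop gluon contributions, $\frac{16}9\frac{\alpha_s}\pi\mu$ from $\bar\Lambda$ and $\frac43\frac{\alpha_s}\pi\mu^2$ from $\mu_\pi^2$, with $\alpha_s/\pi=0.09$. This gives $\bar\Lambda=0.53$ GeV and $\omega=0.42$ GeV. Equation (12) and the spin-averaged meson masses give $m_b=4.75$ GeV and $m_c=1.30$ GeV. For a strange spectator we keep $\omega$ and find $\bar\Lambda_s=0.61$ GeV.

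The one-loop factors in (20) are close to $-0.27$ and $-0.85$ throughout the $\tau$ range. Both ratios are then nearly independent of $w$:

$$B:\quad r_P=-0.055(40),\quad r_V=-0.48(10);\qquad\quad B_s:\quad r_P=-0.076(40),\quad r_V=-0.50(10). \tag{22}$$

For the $B$, the second-order terms contribute about $-0.001$ to $r_P$ and $-0.053$ to $r_V$.

The errors in (22) are estimates, added in quadrature. For $(r_P,r_V)$ we assign $(0.03,0.05)$ to $\xi_3$ and $(0.02,0.05)$ to the mass scheme. We assign $(0.02,0.07)$ to higher orders and to anharmonic second-order terms, which exceeds the whole computed second-order effect.

Quantities that lack this protection are less accurate. At zero recoil we find $h_+-\zeta h_-=1.05$ and $h_{A_1}=0.93$, against the lattice values $1.054(8)$ and $0.906(13)$ [2]. The usual ratios are $R_1(1)=1.38$ and $R_2(1)=0.78$, against the measured $1.27(3)$ and $0.85(2)$ [22].

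We therefore take $H_\pm$ and $H_0$ from experiment, in the CLN form [23]. We use the measured $R_{1,2}(1)$ for both spectators. The slopes are $\rho^2=1.13(3)$ for $D$ and $1.12(2)$ for $D^*$ [22], and $1.27(5)$ for $D_s$ and $1.16(9)$ for $D_s^*$ [24]. The integrals of (18) were evaluated by Gaussian quadrature with weight $\sqrt{w-1}$, using four nodes for massless leptons and five for the $\tau$.

| Channel | Spin-1 + $H_t$ parts | $R=\Gamma_\tau/\Gamma_\ell$ | $R$, lattice based | $\mathcal B_\tau$ (%) | $\mathcal B_\tau$, RIQ [1] |
|---|---|---|---|---|---|
| $B^0\to D^-$ | 0.123 + 0.171 | 0.294(4)(4) | 0.3022(36) [4] | 0.62(2) | $0.75^{+0.40}_{-0.41}$ |
| $B^0\to D^{*-}$ | 0.225 + 0.023 | 0.248(1)(2) | 0.273(15) [3] | 1.21(3) | $1.81^{+0.12}_{-0.07}$ |
| $B_s\to D_s$ | 0.127 + 0.178 | 0.305(4)(6) | 0.2990(31) [4] | 0.70(6) | $0.76^{+0.43}_{-0.49}$ |
| $B_s\to D_s^*$ | 0.222 + 0.023 | 0.245(1)(5) | 0.266(9) [3] | 1.27(13) | $1.83^{+0.11}_{-0.10}$ |

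*Table 2: The first error on $R$ comes from (22) and the second from the measured shapes. The light-lepton branching fractions are 2.12(6), 4.90(12), 2.3(2) and 5.2(5)% [21]. The $B^+$ modes follow from the lifetime ratio 1.076.*

| Channel | $P_\tau$ | $F_L$ | $\mathcal A_{FB}$ |
|---|---|---|---|
| $B\to D$ | 0.323(9) | – | 0.360(1) |
| $B\to D^*$ | −0.492(6) | 0.464(4) | −0.043(6) |
| $B_s\to D_s$ | 0.326(9) | – | 0.360(1) |
| $B_s\to D_s^*$ | −0.491(7) | 0.464(5) | −0.038(6) |

*Table 3: Angular observables. The errors in Tables 2 and 3 exclude QED effects, any bias of the CLN form, and SU(3) breaking in $R_{1,2}$.*

The RIQ branching fractions for vector final states are 40–50% above ours. Our $R(D^*)$ agrees with the joint fit of lattice and experimental data, $0.248(1)$ [2]. The lattice-only results of [3] give larger $R(D_{(s)}^*)$ and smaller $F_L$, namely $0.395(24)$ for $D^*$ and $0.420(12)$ for $D_s^*$. Part of this difference comes from the light-lepton shapes, where lattice and experiment are known to be in tension [3,4].

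## 4 Summary

Saturation of a single sum rule inequality, which present data support, makes the light cloud of a heavy meson an exactly covariant oscillator. All tree-level power corrections to $B_{(s)}\to D_{(s)}^{(*)}$ then depend on only two measured hadronic parameters. Equations (16) and (17) give them through second order at every recoil, with both Ward identities satisfied. This removes the potential and the centre-of-mass approximation of [1], extends the BPS limit to the measured ratio $\mu_\pi^2/\mu_G^2$, and supplies the functions left free in [4].

The result has three limitations. It is conditional on (5), and only $\xi_3(1)$ is rigorously controlled away from that limit. The numerical predictions need no lattice input and approach the precision of the best lattice-based fits, but do not exceed it. We give no numbers for the $B_c$ modes of [1], because $\bar\Lambda/2m_c$ is too large for a second-order expansion and $b\to u$ is not a heavy-to-heavy transition. Solving (9) without expanding in $x$ is the natural route to $B_c\to\eta_c,J/\psi$.

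## References

[1] S. Patnaik, arXiv:2512.05628.

[2] Fermilab Lattice and MILC Collaborations, arXiv:1403.0635, arXiv:1503.07237, arXiv:2105.14019.

[3] J. Harrison and C. T. H. Davies, arXiv:2304.03137.

[4] M. Bordone, N. Gubernari, M. Jung and D. van Dyk, arXiv:2507.03569.

[5] M. Bordone, O. Heald and A. Jüttner, arXiv:2606.23410.

[6] M. E. Luke, Phys. Lett. B 252 (1990) 447.

[7] F. U. Bernlochner, Z. Ligeti, M. Papucci and D. J. Robinson, arXiv:1703.05330.

[8] A. F. Falk and M. Neubert, Phys. Rev. D 47 (1993) 2965.

[9] R. N. Faustov and V. O. Galkin, Z. Phys. C 66 (1995) 119.

[10] F. U. Bernlochner et al., arXiv:2206.11281.

[11] M. Prim and D. J. Robinson, arXiv:2611.15869.

[12] N. Uraltsev, arXiv:hep-ph/0312001.

[13] F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:hep-ph/0604059.

[14] G. Finauri and P. Gambino, arXiv:2310.20324.

[15] J. Heinonen and T. Mannel, arXiv:1407.4384.

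[16] A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001.

[17] P. A. M. Dirac, J. Math. Phys. 4 (1963) 901; N. T. Evans, J. Math. Phys. 8 (1967) 170; A. Bohm, M. Loewe and P. Magnollay, Phys. Rev. D 32 (1985) 791.

[18] V. Morénas et al., Phys. Rev. D 56 (1997) 5668.

[19] M. B. Voloshin, Phys. Rev. D 46 (1992) 3062; I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, arXiv:hep-ph/9405410; C.-K. Chow and D. Pirjol, arXiv:hep-ph/9508412.

[20] N. Uraltsev, Phys. Lett. B 501 (2001) 86; A. Le Yaouanc et al., Phys. Lett. B 480 (2000) 119.

[21] Particle Data Group, Phys. Rev. D 110 (2024) 030001.

[22] Heavy Flavor Averaging Group, arXiv:2206.07501.

[23] I. Caprini, L. Lellouch and M. Neubert, Nucl. Phys. B 530 (1998) 153.

[24] LHCb Collaboration, arXiv:2001.03225, arXiv:2003.08453.
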